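\documentclass[11pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\df}{\stackrel{\mbox{\scriptsize def}}{=}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\vspan}[1]{\left< #1 \right>}

\begin{document}
\title{Perfect Codes with the Sum-Rank Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There are no nontrivial perfect codes with the rank metric. We show that perfect codes do exist when a codeword consists of several matrices whose ranks are added. For every field $\GF(q)$, every matrix size $m \times n$, and every number $t$ of matrices, we prove that a perfect single-error-correcting code with the sum-rank metric exists if and only if the volume of a ball of radius one is a power of $q$. Our codes are linear and explicit, and their duals generalize the simplex codes. We also show that for fixed $q$, $m$, $n$, and $e \geq 2$, perfect $e$-error-correcting codes exist for only finitely many $t$.
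\end{abstract}

\section{Introduction}\label{sec:introduction}
A classical use of the MacWilliams identity is to decide which perfect codes exist. It leads to Lloyd's theorem, and from there to the parameters of all perfect codes with the Hamming metric over finite fields \cite{macwilliams_77, tietavainen_73}. For a single error, the sphere-packing condition is the only obstruction, as the Hamming codes show. For several errors, the only nontrivial parameters are those of the two Golay codes.

The rank metric \cite{delsarte_78, gabidulin_85} shares much of this theory. Its MacWilliams identity is due to Delsarte \cite{delsarte_78}, and Gadouleau and Yan \cite{gadouleau_mw} gave it the same functional form as in the Hamming case. However, it has no analogue of the Hamming codes: there are no nontrivial perfect codes with the rank metric \cite{chen_96, gadouleau_packing}. In space-time coding over several fading blocks \cite{lu_05} and in multishot network coding \cite{nobrega_10}, a codeword consists of $t$ matrices, and its weight is the sum of their ranks. The MacWilliams identity and the sphere-packing bound extend to this sum-rank metric \cite{byrne_21}, and it is natural to ask again for perfect codes.

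When each matrix has a single row or column, perfect codes are obtained from partitions of a vector space into subspaces \cite{herzog_71, martinez_20}. The partitions of a projective line studied in \cite{neri_23} yield perfect codes with matrices of unequal sizes, two of which have a single column. The general problem was taken up in \cite{delprete_25}, where several nonexistence results were proved and existence was described as largely open. To the best of our knowledge, no nontrivial perfect code has been exhibited in which all the matrices have at least two rows and two columns.

In this paper we settle the problem for a single error and matrices of a common size $m \times n$. We prove that a perfect code exists if and only if
\begin{equation}\label{eq:sphere}
    1 + t\,\frac{(q^m-1)(q^n-1)}{q-1} \quad \mbox{is a power of } q.
\end{equation}
There are no exceptions, and the condition holds for infinitely many $t$ whatever the values of $q$, $m$, and $n$. Thus the Hamming codes have counterparts for every matrix size. The smallest one with square matrices consists of $2^{22}$ words, each made of seven binary $2 \times 2$ matrices.

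Our results relate to earlier work as follows.
\begin{itemize}
    \item Unlike the codes arising from \cite{herzog_71, martinez_20, neri_23}, ours need no matrix with a single row or column. They also show that, for one error and equal sizes, no nonexistence criterion can go beyond (\ref{eq:sphere}).

    \item When $m$ and $n$ are coprime, our codes come from the cosets of a subgroup of a Singer group. Such partitions are familiar in finite geometry (see, for example, \cite{baker_99}), and we only point out their meaning for codes. The substance of Theorem~\ref{th:main} is the case $\gcd(m,n) \geq 2$, which includes square matrices.

    \item In that case we use scattered linear sets \cite{blokhuis_00} and the partition of a projective line that goes back to Andr\'e \cite{andre_54}. The new step is to start from a cover with overlaps, and to remove one overlap each time the dimension increases. Passing to a higher dimension in order to obtain an exact tiling is in the spirit of \cite{gruslys_16}. Here the number of steps has to be exactly the one dictated by (\ref{eq:sphere}).

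    \item We complement Theorem~\ref{th:main} by a result for large $t$, which covers any number of errors and a wide class of metrics (cf.\ Theorem~\ref{th:long}). It uses standard tools, namely Wilson's cyclotomic method \cite{wilson_72} and a theorem of Siegel \cite{siegel_21}.
\end{itemize}

We do not obtain a complete classification for $e \geq 2$ errors. For each choice of $q$, $m$, $n$, and $e$, finitely many values of $t$ remain undecided. We also do not treat matrices of unequal sizes.

Section~\ref{sec:preliminaries} fixes the definitions and notations. The perfect codes are constructed in Section~\ref{sec:perfect}. Section~\ref{sec:further} deals with their duals, with several errors, and with other metrics.

\section{Preliminaries}\label{sec:preliminaries}
\subsection{Sum-rank metric and perfect codes}
Let $q$ be a power of a prime $p$, and let $m$, $n$, $t$ be positive integers. The \emph{sum-rank weight} of a word ${\bf X} = (X_1,\ldots,X_t)$ in $\mathcal{X} \df (\GF(q)^{m \times n})^t$ is $\sum_i \rk(X_i)$, and the distance between two words is the weight of their difference. Since transposition preserves the rank, we assume $n \leq m$ throughout.

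A code $\mathcal{C} \subseteq \mathcal{X}$ is a \emph{perfect $e$-error-correcting code} if the balls of radius $e$ centered at its codewords partition $\mathcal{X}$. It is \emph{linear} if it is a $\GF(q)$-subspace. Identifying the columns of a matrix with elements of $\GF(q^m)$ gives the vector form $\mathcal{X} = (\GF(q^m)^n)^t$, in which a code may also be linear over $\GF(q^m)$.

The matrices of rank one are the products ${\bf x}{\bf y}^T$ of nonzero vectors, and their number is
$$
    N \df \frac{(q^m-1)(q^n-1)}{q-1}.
$$
A ball of radius one thus has volume $1+tN$.

\begin{definition}[Segre partition]\label{def:segre}
Let $V$ be a vector space over $\GF(q)$. A \emph{Segre partition} of $V$ is a family of bilinear maps $\beta_i : \GF(q)^m \times \GF(q)^n \to V$, $1 \leq i \leq t$, such that $(i, {\bf x}{\bf y}^T) \mapsto \beta_i({\bf x},{\bf y})$ is a bijection from the pairs consisting of an index and a matrix of rank one to the nonzero vectors of $V$.
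\end{definition}

\begin{lemma}\label{lemma:segre}
If a space $V$ of dimension $r$ has a Segre partition with $t$ members, then $1+tN = q^r$ and $\mathcal{X}$ contains a linear perfect single-error-correcting code. If $V$ is a space over $\GF(q^m)$ and each $\beta_i$ is $\GF(q^m)$-linear in its first argument, then the code is linear over $\GF(q^m)$.
\end{lemma}

\begin{IEEEproof}
Let $H_i : \GF(q)^{m \times n} \to V$ be the linear map with $H_i({\bf x}{\bf y}^T) = \beta_i({\bf x},{\bf y})$, and let $H({\bf X}) \df \sum_i H_i(X_i)$. Then $H$ maps the ball of radius one around ${\bf 0}$ bijectively onto $V$, so its kernel is perfect. Under the additional hypothesis, $H$ is $\GF(q^m)$-linear.
\end{IEEEproof}

\subsection{Hadamard transform}
Let $\chi$ be a nontrivial additive character of $\GF(q)$, and let ${\bf X} \cdot {\bf Y} \df \sum_i \mathrm{tr}(X_i Y_i^T)$. The dual $\mathcal{C}^\perp$ of a linear code is taken with respect to this product. The Hadamard transform of $f : \mathcal{X} \to \mathbb{C}$ is $\hat{f}({\bf Y}) \df \sum_{\bf X} \chi({\bf X} \cdot {\bf Y}) f({\bf X})$. By the orthogonality of characters,
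\begin{equation}\label{eq:poisson}
    \sum_{{\bf X} \in {\bf Z} + \mathcal{C}} f({\bf X}) = \frac{1}{|\mathcal{C}^\perp|} \sum_{{\bf Y} \in \mathcal{C}^\perp} \chi(-{\bf Z} \cdot {\bf Y}) \hat{f}({\bf Y})
\end{equation}
for all ${\bf Z} \in \mathcal{X}$. The case ${\bf Z} = {\bf 0}$ underlies the MacWilliams identity.

\subsection{Notations}
We write $[d] \df (q^d-1)/(q-1)$, $g \df \gcd(m,n)$, and $l \df \mathrm{lcm}(m,n)$. Note that $\gcd([m],[n]) = [g]$, and that $[g] \geq 3$ when $g \geq 2$. The fields $\GF(q^l)$ and $\GF(q^m)$ are denoted by $E$ and $K$ respectively. For $d \in \{m,n\}$, let
$$
    \Gamma_d \df \{y^{q-1} : y \in \GF(q^d)^*\}.
$$
This is a subgroup of $E^*$ of order $[d]$, and $y^{q-1}$ determines $y$ up to a factor in $\GF(q)^*$.

We denote by $\Pi_k$ the projective space whose \emph{points} are the one-dimensional $E$-subspaces $\vspan{{\bf v}}$ of $E^k$. Let $F$ be a subfield of $E$, and let ${\bf v}_1, {\bf v}_2$ be linearly independent over $E$. The $|F|+1$ points spanned by the nonzero vectors of $F{\bf v}_1 + F{\bf v}_2$ form an \emph{$F$-line}. We identify $\Pi_2$ with $E \cup \{\infty\}$, where $z$ stands for $\vspan{(1,z)}$ and $\infty$ for $\vspan{(0,1)}$.

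\section{Perfect single-error-correcting codes}\label{sec:perfect}
\subsection{Admissible parameters}

\begin{lemma}\label{lemma:necessary}
If $\mathcal{X}$ contains a perfect single-error-correcting code, linear or not, then $1+tN$ is a power of $q$.
\end{lemma}

\begin{IEEEproof}
The volume $1+tN$ divides $|\mathcal{X}|$, so it equals $p^s$ for some $s$. Since $q-1$ divides $N$, it divides $p^s-1$, and hence $p^s$ is a power of $q$.
\end{IEEEproof}

\begin{lemma}\label{lemma:order}
For $r \geq 1$, $N$ divides $q^r-1$ if and only if $l[g]$ divides $r$.
\end{lemma}

The proof of Lemma~\ref{lemma:order} is given in Appendix~\ref{app:order}. The smallest admissible redundancy is therefore the dimension of $E^{[g]}$ over $\GF(q)$, and our main task is to find a Segre partition of that space.

\subsection{Tiles}

\begin{definition}[Tile]\label{def:tile}
Let $d \in \{m,n\}$, and let $U$ be a $\GF(q)$-subspace of $E^k$ of dimension $d$. Suppose that any two vectors of $U$ which are proportional over $E$ are proportional over $\GF(q)$. The set of the $[d]$ points $\vspan{{\bf u}}$, ${\bf u} \in U \backslash \{{\bf 0}\}$, is then called the \emph{$d$-tile} defined by $U$. A \emph{tile} is an $m$-tile or an $n$-tile.
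\end{definition}

In the language of \cite{blokhuis_00}, a $d$-tile is a scattered linear set of rank $d$. Tiles of both sizes are needed in general, and the next lemma shows that they can be mixed freely.

\begin{lemma}\label{lemma:tiles_to_segre}
If $\Pi_k$ is a disjoint union of tiles, then $E^k$ has a Segre partition. If only $n$-tiles are used, then its members are $K$-linear in their first argument.
\end{lemma}

\begin{IEEEproof}
Consider an $n$-tile defined by $U$, and identify $\GF(q)^m$ with $K$ and $\GF(q)^n$ with $U$. For each $\lambda$ in a set of representatives of $E^*/K^*$, define $\beta_\lambda(x,{\bf u}) \df \lambda x {\bf u}$. A nonzero vector lying on a point of the tile can be written as $\mu {\bf u}$ with $\mu \in E^*$ and ${\bf u} \in U$. The pair $(\mu,{\bf u})$ is unique up to replacing it by $(c\mu, c^{-1}{\bf u})$ with $c \in \GF(q)^*$. Writing $\mu = \lambda x$ with $x \in K^*$, we see that $\lambda$ and the tensor $x \otimes {\bf u}$ are unique. Hence the maps $\beta_\lambda$ cover each nonzero vector on the tile exactly once, and no other vector.

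For an $m$-tile defined by $U$, we use in the same way the maps $({\bf u},y) \mapsto \lambda y {\bf u}$, where $y \in \GF(q^n)$ and $\lambda$ runs over representatives of $E^*/\GF(q^n)^*$.
\end{IEEEproof}

All our tiles come from the following classical partition \cite{andre_54}.

\begin{lemma}\label{lemma:line}
Let $d \in \{m,n\}$ and $\GF(q^d) \subseteq F \subseteq E$. If any two distinct points are removed from an $F$-line, then the remaining points form a disjoint union of $(|F|-1)/[d]$ $d$-tiles.
\end{lemma}

\begin{IEEEproof}
We may choose the vectors ${\bf v}_1, {\bf v}_2$ defining the line so that they span the two removed points. The remaining points are then $\vspan{{\bf v}_1 + z{\bf v}_2}$, $z \in F^*$. For $c \in F^*$, the subspace $\{y{\bf v}_1 + cy^q{\bf v}_2 : y \in \GF(q^d)\}$ defines a $d$-tile, which consists of the points with $z \in c\Gamma_d$. The cosets of $\Gamma_d$ partition $F^*$.
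\end{IEEEproof}

\subsection{Covers and lifts}

\begin{definition}[Cover]\label{def:cover}
A \emph{cover} of $\Pi_k$ is a finite family of tiles, with repetitions allowed, such that each point $x$ lies in $\mu(x) \geq 1$ members. Its \emph{excess} is $\sum_x (\mu(x)-1)$.
\end{definition}

A cover with excess zero is a partition. In order to pass from $\Pi_k$ to $\Pi_{k+1}$, let $P \df \vspan{(0,\ldots,0,1)} \in \Pi_{k+1}$. For $x = \vspan{{\bf u}} \in \Pi_k$, let $\mathcal{L}_x$ be the $E$-line through $P$ and $\vspan{({\bf u},0)}$. The sets $\mathcal{L}_x \backslash \{P\}$, $x \in \Pi_k$, partition $\Pi_{k+1} \backslash \{P\}$.

Let $T \subseteq \Pi_k$ be a $d$-tile defined by $U$, and let $\phi : U \to E$ be $\GF(q)$-linear. Then $\{({\bf u},\phi({\bf u})) : {\bf u} \in U\}$ defines a $d$-tile in $\Pi_{k+1}$, which we call a \emph{lift} of $T$. It consists of one point of $\mathcal{L}_x \backslash \{P\}$ for each $x \in T$. The value of $\phi$ on one nonzero vector can be prescribed. Therefore, given $x \in T$, some lift of $T$ passes through any chosen point of $\mathcal{L}_x \backslash \{P\}$.

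\begin{lemma}[Removing one overlap]\label{lemma:excess}
If $\Pi_k$ has a cover with excess $\epsilon \geq 1$, then $\Pi_{k+1}$ has a cover with excess $\epsilon-1$. If the first cover has only $n$-tiles, so does the second.
\end{lemma}

\begin{IEEEproof}
Choose a point $x_0 = \vspan{{\bf u}_0}$ with $\mu(x_0) \geq 2$ and a member $T$ of the cover through it, with ${\bf u}_0$ in the subspace defining $T$. Lift $T$ using a map $\phi$ with $\phi({\bf u}_0) \neq 0$, and lift all the other members using $\phi = 0$. On each line $\mathcal{L}_x$, the lifted tiles cover either one point or two points, all different from $P$. We complete each line by Lemma~\ref{lemma:line}, with $F = E$ and $d = n$:
\begin{itemize}
    \item If they cover one point $y$, we add a partition of $\mathcal{L}_x \backslash \{y,P\}$.
    \item If they cover two points $y$ and $y'$, we add a partition of $\mathcal{L}_x \backslash \{y,y'\}$. One of the added tiles contains $P$.
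\end{itemize}

Let $h$ be the number of lines of the second kind. The line $\mathcal{L}_{x_0}$ is one of them, so $h \geq 1$ and every point of $\Pi_{k+1}$ is covered. The points of $\mathcal{L}_x \backslash \{P\}$ contribute $\mu(x)-1$ to the new excess in the first case, and $\mu(x)-2$ in the second. The point $P$ contributes $h-1$. The new excess is thus $(\epsilon-h) + (h-1) = \epsilon-1$.
\end{IEEEproof}

By Lemma~\ref{lemma:excess}, it suffices to find a cover of $\Pi_k$ with excess $[g]-k$ for a single $k$. This is immediate when $n$ divides $m$. Otherwise both kinds of tiles have far more than $[g]$ points, and we have to realize $[g]$ as a difference $a[m]-b[n]$. The next lemma adds $a$ $m$-tiles and gathers the resulting overlaps at one point. We shall then remove $b$ $n$-tiles in a single lift.

\begin{lemma}[Gathering the overlaps]\label{lemma:gather}
Suppose $g \geq 2$ and $n$ does not divide $m$. For some integer $b$ with $0 \leq b < [m]/[g]$, there is a cover of $\Pi_2$ in which $\mu(\infty) = b[n]+[g]-1$ and $\mu(z) = 1$ for all $z \in E$.
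\end{lemma}

\begin{IEEEproof}
Let $a$ be the least positive integer with $a[m] \equiv [g] \pmod{[n]}$. Since $\gcd([m],[n]) = [g]$, it exists and $a \leq [n]/[g]$. Hence
\begin{equation}\label{eq:ab}
    a[m] = b[n] + [g] \quad \mbox{with} \quad 0 \leq b < [m]/[g].
\end{equation}

The field $E$ has dimension $\nu \df n/g \geq 2$ over $K$. Let $1,\theta_1,\ldots,\theta_{\nu-1}$ be a basis. We claim that the set $\theta_1 + K\theta_2 + \cdots + K\theta_{\nu-1}$ has at least $a$ elements. If $\nu \geq 3$, it has at least $q^m > [n]$ elements. If $\nu = 2$, then $m/g$ is odd, so $n$ divides $m-g$ and $[m] \equiv [g] \pmod{[n]}$; thus $a = 1$.

Choose distinct elements $c_1,\ldots,c_a$ of this set. The subspace $\{(y, c_i y + y^q) : y \in K\}$ defines the $m$-tile $T_i = c_i + \Gamma_m$. The union $Z \df T_1 \cup \cdots \cup T_a$ has $a[m]$ elements, and the coefficient of $\theta_1$ in each of them is $1$. Therefore $Z \subseteq E^*$, and each coset of $K^*$ in $E^*$ contains at most one element of $Z$.

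Fix $z_0 \in Z$. For each coset $cK^*$, the set $\{0,\infty\} \cup cK^*$ is a $K$-line. We remove from it the two points
\begin{itemize}
    \item $0$ and $\infty$, if the coset does not meet $Z$;
    \item $z_0$ and $\infty$, if the coset contains $z_0$;
    \item $z$ and $0$, if the coset contains an element $z \in Z \backslash \{z_0\}$;
\end{itemize}
and we partition the remaining points into $m$-tiles by Lemma~\ref{lemma:line}. Together with $T_1,\ldots,T_a$, these tiles cover each element of $E^*$ once. The point $0$ is covered once, by the coset of the second kind. The point $\infty$ is covered $a[m]-1$ times, by the cosets of the third kind. The claim follows from~(\ref{eq:ab}).
\end{IEEEproof}

\begin{proposition}\label{prop:partition}
If $g \geq 2$, then $\Pi_{[g]}$ is a disjoint union of tiles. If moreover $n$ divides $m$, then it is a disjoint union of $n$-tiles.
\end{proposition}

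\begin{IEEEproof}
Suppose first that $n$ divides $m$, so that $g = n$. Take any $n$-tile $T$ in $\Pi_2$ and two distinct points $y, y' \in T$. By Lemma~\ref{lemma:line}, $\Pi_2 \backslash \{y,y'\}$ has a partition into $n$-tiles. Adding $T$ gives a cover with excess $[n]-2$. Applying Lemma~\ref{lemma:excess} $[n]-2$ times, we obtain a partition of $\Pi_{[n]}$.

Suppose now that $n$ does not divide $m$. We lift the cover of Lemma~\ref{lemma:gather} to $\Pi_3$. Choose two distinct points $y, y'$ of $\mathcal{L}_\infty \backslash \{P\}$, and partition $\mathcal{L}_\infty \backslash \{y,y'\}$ into $n$-tiles. Since $\mathrm{lcm}([m],[n]) = [m][n]/[g]$ divides $q^l-1$, their number is
$$
    \frac{q^l-1}{[n]} \geq \frac{[m]}{[g]} > b.
$$
Exactly one of them contains $P$. We may thus discard $b$ tiles which do not contain $P$, and keep the others. Let $R$ be the set of the $b[n]$ points of the discarded tiles.

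The cover of $\Pi_2$ has $b[n]+[g]-1$ members through $\infty$. We lift them so that one lift passes through each point of $R$, one passes through $y$, and the remaining $[g]-2 \geq 1$ pass through $y'$. The other members are lifted arbitrarily. For $z \in E$ we have $\mu(z) = 1$, so the lifted tiles cover exactly one point $y_z$ of $\mathcal{L}_z$, and they cover it once. We add a partition of $\mathcal{L}_z \backslash \{y_z,P\}$ into $n$-tiles.

Now $y'$ is covered $[g]-2$ times, and every other point of $\Pi_3$, including $P$, is covered once. This is a cover with excess $[g]-3$. Applying Lemma~\ref{lemma:excess} $[g]-3$ times, we obtain a partition of $\Pi_{[g]}$.
\end{IEEEproof}

\subsection{Existence of perfect codes}
We can now state our main result.

\begin{theorem}\label{th:main}
For every prime power $q$ and all positive integers $t$ and $n \leq m$, the following statements are equivalent.
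\begin{enumerate}
    \item The space $(\GF(q)^{m \times n})^t$ contains a perfect single-error-correcting code with the sum-rank metric.
    \item It contains a linear such code.
    \item The volume $1 + t(q^m-1)(q^n-1)/(q-1)$ is a power of $q$.
    \item We have
    \begin{equation}\label{eq:t}
        t = \frac{(q^r-1)(q-1)}{(q^m-1)(q^n-1)}
    \end{equation}
    for some positive multiple $r$ of $\mathrm{lcm}(m,n)\,(q^{\gcd(m,n)}-1)/(q-1)$.
\end{enumerate}
When they hold and either $n$ divides $m$ or $\gcd(m,n) = 1$, the code can be taken to be linear over $\GF(q^m)$.
\end{theorem}

\begin{IEEEproof}
Clearly 2) implies 1). Lemma~\ref{lemma:necessary} shows that 1) implies 3), and Lemma~\ref{lemma:order} shows that 3) and 4) are equivalent. It remains to derive 2) from 4).

We first show that $E^{[g]}$ has a Segre partition. For $g \geq 2$, this follows from Proposition~\ref{prop:partition} and Lemma~\ref{lemma:tiles_to_segre}. For $g = 1$, we have $E^{[g]} = E$, and we use the maps $(x,y) \mapsto \lambda xy$, where $x \in K$, $y \in \GF(q^n)$, and $\lambda$ runs over representatives of the cosets of $K^*\,\GF(q^n)^*$ in $E^*$. They form a Segre partition because $K \cap \GF(q^n) = \GF(q)$, so that a nonzero product $xy$ determines $x \otimes y$. When $g = 1$ or $n$ divides $m$, all the maps are $K$-linear in their first argument.

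Now let $r$ be a multiple of $r_0 \df l[g]$. The one-dimensional $\GF(q^{r_0})$-subspaces of $\GF(q^r)$ partition its nonzero elements, and each of them is isomorphic to $E^{[g]}$ as a space over $K$. Taking a Segre partition of each gives a Segre partition of $\GF(q^r)$. We conclude by Lemma~\ref{lemma:segre}.
\end{IEEEproof}

For $n = 1$ the theorem gives the Hamming codes over $\GF(q^m)$. For square matrices it reads as follows.

\begin{corollary}\label{cor:square}
A perfect single-error-correcting code whose words consist of $t$ matrices of size $n \times n$ exists if and only if $t = (q^r-1)(q-1)/(q^n-1)^2$ for some positive multiple $r$ of $n[n]$.
\end{corollary}

Table~\ref{tab:small} lists the shortest perfect codes for some small sizes.

\begin{table}[h]
\caption{Shortest perfect single-error-correcting codes}\label{tab:small}
\centering
\begin{tabular}{ccrrr}
\hline
$q$ & $m \times n$ & $r$ & $t$ & Dimension over $\GF(q)$\\
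\hline
2 & $2 \times 2$ & 6 & 7 & 22\\
2 & $3 \times 2$ & 6 & 3 & 12\\
2 & $4 \times 2$ & 12 & 91 & 716\\
3 & $2 \times 2$ & 8 & 205 & 812\\
2 & $3 \times 3$ & 21 & 42799 & 385170\\
\hline
\end{tabular}
\end{table}

We work out the first row as an illustration. Let $\GF(4) = \{0,1,\omega,\bar\omega\}$. The tiles $\{0,1,\infty\}$ and $\{1,\omega,\bar\omega\}$ form a cover of $\Pi_2$ with excess one. One application of Lemma~\ref{lemma:excess} gives the parity-check matrix
$$
    \left(\begin{array}{cc|cc|cc|cc|cc|cc|cc}
    1&0 & 1&\omega & 1&\omega & 0&0 & 1&\omega & 1&\omega & 0&1\\
    0&1 & 1&\bar\omega & 0&0 & 1&\omega & \omega&\bar\omega & \bar\omega&1 & 0&1\\
    1&0 & 0&0 & 0&1 & 1&\bar\omega & 1&\bar\omega & 1&\bar\omega & 1&\bar\omega
    \end{array}\right).
$$
In each block, the two columns and their sum span three points of the projective plane over $\GF(4)$, and the $21$ points so obtained are distinct. Hence the $63$ errors of weight one have distinct nonzero syndromes.

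\section{Further results on perfect codes}\label{sec:further}
\subsection{The dual codes}
The dual of a Hamming code is a simplex code, whose nonzero words all have the same weight. The following Lloyd-type condition identifies the quantity that is constant in our setting.

\begin{proposition}\label{prop:lloyd}
A linear code $\mathcal{C} \subseteq \mathcal{X}$ is a perfect single-error-correcting code if and only if $|\mathcal{C}^\perp| = 1+tN$ and every nonzero ${\bf Y} \in \mathcal{C}^\perp$ satisfies
\begin{equation}\label{eq:lloyd}
    \sum_{i=1}^t q^{-\rk(Y_i)} = \frac{t(q^m+q^n-1)-(q-1)}{q^{m+n}}.
\end{equation}
\end{proposition}

\begin{IEEEproof}
If $Y$ has rank $j$, then the sum of $\chi({\bf x}^T Y {\bf y})$ over all ${\bf x}$ and ${\bf y}$ is $q^{m+n-j}$. Hence the sum of $\chi(\mathrm{tr}(XY^T))$ over the matrices $X$ of rank one is
$$
    P_1(j) = \frac{q^{m+n-j}-q^m-q^n+1}{q-1},
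$$
the first of the generalized Krawtchouk polynomials in the MacWilliams identity \cite{delsarte_78, gadouleau_mw}. Let $f$ be the indicator function of the ball of radius one around ${\bf 0}$. Then $\hat{f}({\bf Y}) = 1 + \sum_i P_1(\rk(Y_i))$, which vanishes exactly when~(\ref{eq:lloyd}) holds.

The code is perfect if and only if the left side of~(\ref{eq:poisson}) equals $1$ for all ${\bf Z}$. By the linear independence of characters, this means that $\hat{f}({\bf 0}) = |\mathcal{C}^\perp|$ and that $\hat{f}$ vanishes on $\mathcal{C}^\perp \backslash \{{\bf 0}\}$.
\end{IEEEproof}

\begin{corollary}\label{cor:simplex}
Let $r$ be a positive multiple of $l[g]$, and let $t$ be given by~(\ref{eq:t}). Then $\mathcal{X}$ contains a linear code of dimension $r$ whose nonzero words all satisfy~(\ref{eq:lloyd}).
\end{corollary}

\begin{IEEEproof}
Take the dual of the code given by Theorem~\ref{th:main}.
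\end{IEEEproof}

\subsection{Several errors and other metrics}
For large $t$, all perfect codes can be accounted for, and the argument is not specific to the rank. Let $S$ be a set of nonzero vectors which spans $\GF(q)^v$ and is closed under multiplication by $\GF(q)^*$. The \emph{$S$-weight} of a vector is the least number of elements of $S$ that add up to it. The weight of a word in $(\GF(q)^v)^t$ is the sum of the $S$-weights of its $t$ components.

The matrices of rank one give the sum-rank metric. Other choices of $S$ are the Hermitian matrices of rank one, the alternating matrices of rank two, and the nonzero matrices supported on a single row or column, which model crisscross errors.

\begin{theorem}\label{th:long}
Fix $q$, $S$, and $e \geq 1$. For all sufficiently large $t$, the space $(\GF(q)^v)^t$ contains a perfect $e$-error-correcting code if and only if $e = 1$ and $1+t|S|$ is a power of $q$.
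\end{theorem}

The proof of Theorem~\ref{th:long} is given in Appendix~\ref{app:long}. For $e = 1$ it relies on character sums and says nothing about short codes, so it does not replace Theorem~\ref{th:main}. For $e \geq 2$ it has the following consequence.

\begin{corollary}\label{cor:finite}
For fixed $q$, $m$, $n$, and $e \geq 2$, perfect $e$-error-correcting codes with the sum-rank metric exist for only finitely many $t$.
\end{corollary}

Whether any nontrivial such code exists with $m, n \geq 2$ remains open.

\appendix

\subsection{Proof of Lemma~\ref{lemma:order}}\label{app:order}

\begin{IEEEproof}
Both $q^m-1$ and $q^n-1$ divide $N$. Hence $N$ can only divide $q^r-1$ when $r = lk$ for some $k$, which we now assume. Let $Q \df q^g$, $m' \df m/g$, and $n' \df n/g$. Then $N = M[g]$, where
$$
    M \df \frac{(Q^{m'}-1)(Q^{n'}-1)}{Q-1}.
$$
Since $m'$ and $n'$ are coprime,
$$
    w(X) \df \frac{(X^{m'n'}-1)(X-1)}{(X^{m'}-1)(X^{n'}-1)}
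$$
is a polynomial with integer coefficients, and $w(1) = 1$. As $Q \equiv 1 \pmod{[g]}$ and $q^l = Q^{m'n'}$, we obtain
$$
    \frac{q^{lk}-1}{M} = w(Q)\left(1 + q^l + \cdots + q^{l(k-1)}\right) \equiv k \pmod{[g]}.
$$
Thus $N$ divides $q^{lk}-1$ if and only if $[g]$ divides $k$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:long}}\label{app:long}
We use two published results.
\begin{itemize}
    \item Siegel's theorem \cite{siegel_21} (see also \cite{shorey_86}): if $f \in \mathbb{Z}[X]$ has at least two distinct complex roots, then the greatest prime factor of $f(t)$ tends to infinity with the integer $t$.
    \item Weil's bound \cite[Theorem 5.41]{lidl_97}: let $\eta$ be a multiplicative character of order $s > 1$ of $\GF(q^r)$, with $\eta(0) = 0$. If a monic polynomial $f$ is not an $s$-th power and has at most $h$ distinct roots, then $|\sum_z \eta(f(z))| \leq (h-1)q^{r/2}$.
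\end{itemize}

\begin{IEEEproof}
Suppose first that $e \geq 2$. Let $G(z) = 1 + |S|z + \cdots$ be the enumerator of $\GF(q)^v$ by $S$-weight. The volume $V_e(t)$ of a ball of radius $e$ is the sum of the coefficients of $1,z,\ldots,z^e$ in
$$
    G(z)^t = \sum_h {t \choose h}(G(z)-1)^h.
$$
Hence $V_e$ is a polynomial of degree $e$ with leading coefficient $|S|^e/e!$. Moreover, $V_e(0) = 1$ and $e!\,V_e$ has integer coefficients.

If $V_e$ had only one complex root, we would have $V_e(t) = (1+ct)^e$ with $c$ rational, and therefore $e! = (|S|/c)^e$. This is impossible, because the exponent of $2$ in $e!$ lies between $1$ and $e-1$. So Siegel's theorem applies to $e!\,V_e$. If a perfect code exists, then $V_e(t)$ divides $q^{vt}$, and no prime factor of $e!\,V_e(t)$ exceeds $\max\{e,p\}$. This happens for only finitely many $t$.

Now let $e = 1$. Since $q-1$ divides $|S|$, the condition is necessary as in Lemma~\ref{lemma:necessary}. Conversely, suppose $1+t|S| = q^r$. Then $s \df |S|/(q-1)$ divides $[r]$, so $\GF(q^r)^*$ has a character $\eta$ of order $s$, and $\eta$ is trivial on $\GF(q)^*$. Let $S_0$ be the set of the $s$ vectors of $S$ whose last nonzero coordinate is $1$, and assign distinct $s$-th roots of unity $\zeta_{\bf x}$ to the vectors ${\bf x} \in S_0$. Following the method of \cite{wilson_72}, we look for an injective linear map $\psi({\bf x}) = \sum_j x_j b_j$ into $\GF(q^r)$ such that
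\begin{equation}\label{eq:psi}
    \eta(\psi({\bf x})) = \zeta_{\bf x} \quad \mbox{for all } {\bf x} \in S_0.
\end{equation}

Suppose that linearly independent elements $b_1,\ldots,b_{j-1}$ have been chosen. The vectors of $S_0$ whose last nonzero coordinate is the $j$-th impose $h \leq s$ conditions of the form $\eta(b_j+c_i) = \zeta_i$, where the $c_i$ are distinct. The number of solutions $b_j$ is
$$
    s^{-h} \sum_{0 \leq k_1,\ldots,k_h < s} \ \prod_{i} \zeta_i^{-k_i} \sum_{z \notin \{-c_1,\ldots,-c_h\}} \eta\Big(\prod_{i} (z+c_i)^{k_i}\Big).
$$
The inner sum equals $q^r-h$ when all the $k_i$ are zero. Otherwise, Weil's bound shows that its absolute value is at most $(h-1)q^{r/2}+h$. The number of solutions is thus at least $s^{-s}(q^r-s) - sq^{r/2} - s$. This exceeds $q^v$ when $t$, and hence $r$, is large. We can then choose $b_j$ outside the span of $b_1,\ldots,b_{j-1}$, and $\psi$ exists by induction.

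Let $\lambda_1,\ldots,\lambda_t$ represent the cosets of $\GF(q)^*$ in the kernel of $\eta$; there are indeed $[r]/s = t$ such cosets. By~(\ref{eq:psi}), each element of $\GF(q^r)^*$ equals $\lambda_i\psi({\bf x})$ for exactly one $i$ and one ${\bf x} \in S$. As in Lemma~\ref{lemma:segre}, the kernel of $({\bf x}_1,\ldots,{\bf x}_t) \mapsto \sum_i \lambda_i\psi({\bf x}_i)$ is a perfect code.
\end{IEEEproof}

\end{document}
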